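\documentclass[10pt,journal,letterpaper,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\bR}{\boldsymbol R}
\newcommand{\E}{\mathbb E}

\title{The Exact Covering Radius and the Scaling Exponent of Polar Coding for General Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study polar coding for $m$-user binary-input multiple access channels, where every user applies Ar{\i}kan's matrix and the operating point is selected by the order of a joint successive cancellation decoder. Mahdavifar, El-Khamy, Lee and Kang proved that the rates of the decoding orders of length $L$ cover the dominant face of the uniform rate region with radius at most $(m-1)\sqrt m/L$. We reduce this bound to $\sqrt{\lfloor m^2/4\rfloor/m}\,/L\le\sqrt m/(2L)$ and show that the new bound is the exact worst-case value for all $m\ge2$ and $L\ge\lfloor m/2\rfloor$. We then prove that the orders we construct polarize as fast as a single-user channel, so that no base code is needed. At block length $N$, every point of the dominant face is approached within $O(m^2N^{-1/\mu})$ per user, with polynomially small error probability, for every $\mu$ above the single-user scaling exponent, and in particular for $\mu=4.714$. The error probability $2^{-N^{0.5-\epsilon}}$ remains available with a vanishing gap. Finally, every decoding order is shown to be decodable with $O(m^22^mN\log N)$ operations, regardless of the required accuracy.
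\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{hannel} polarization, discovered by Ar{\i}kan \cite{Arikan}, turns $N$ uses of a binary-input channel into $N$ bit-channels, almost all of which are nearly perfect or nearly useless. The resulting polar codes reach the symmetric capacity with complexity $O(N\log N)$. Their error probability can be made smaller than $2^{-N^\beta}$ for any $\beta<1/2$ \cite{AT}, and their gap to capacity decays as $N^{-1/\mu}$, where $\mu$ is called the \emph{scaling exponent} \cite{HAU,MHU}.

For a multiple access channel (MAC), the counterpart of the symmetric capacity is the \emph{uniform rate region}, and the points of interest form its \emph{dominant face}. Polarizing the inputs of all users simultaneously attains the sum-rate but may lose part of this face \cite{STY,AT2}. For two terminals, Ar{\i}kan \cite{Arikan3} recovered the whole face, without time-sharing or rate-splitting, by varying the order in which the bits of the terminals are interleaved at the decoder.

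This method was extended to $m$ users by Wang and \c{S}a\c{s}o\u{g}lu \cite{WS} and by Mahdavifar, El-Khamy, Lee and Kang \cite{MELK}. One chooses a decoding order for a short \emph{base code} of length $L$ and then applies single-user polarization on top of it. It is proved in \cite{MELK} that the \emph{covering radius} of the dominant face by the rates of base codes is at most $(m-1)\sqrt m/L$, and a decoder of complexity $O(mN(\log(N/L)+2^{mL}))$ is given. The revised version \cite{MELK2} has the same bounds, and we know of no better bound on the radius. More recently, Ren, Zheng, Li and Zhao \cite{Ren} gave a decoder for arbitrary orders whose running time lies between $N\log N$ and $N^2$, depending on the order.

In this paper, we determine the worst-case covering radius exactly. It is smaller than the bound of \cite{MELK} by a factor of at least $2(m-1)$. We also show that one may take $L=N$. The gap to any point of the dominant face then decays with the single-user scaling exponent $\mu$, whereas the base code argument gives $\mu+1$. The decoding complexity is $O(N\log N)$, with a constant that depends only on $m$.

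Our approach rests on two ideas. First, instead of searching for one order close to the target, we write the target \emph{exactly} as the mean of a random order in which the rate of each user fluctuates by at most $1/L$. Such an order is built by repeatedly cutting the problem into two parts that share a single user, and coupling the two parts so that the fluctuations of this user offset each other. The resulting orders switch between users only $O(m)$ times. Second, between two switches, the bits of the other users act as a fixed side information. This side information does not respect the recursion of the polar transformation, but its effect at level $d$ of the recursion is only of order $2^{-d}$, which is too small to slow down polarization.

The paper is organized as follows. Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:example} examines a $3$-user example and derives the lower bounds from it. In Section~\ref{sec:cover}, we prove the matching upper bounds. In Section~\ref{sec:achieve}, we establish polarization without a base code, describe the decoder, and compare the results with prior work. Section~\ref{sec:conclusion} concludes the paper.

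\section{Preliminaries}
\label{sec:prelim}

\subsection{Polar codes}

Let $[N]=\{1,\dots,N\}$, let $G=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$, and let $G_N=G^{\otimes n}$ for $N=2^n$. For a binary-input discrete memoryless channel (B-DMC) $V$, we write $I(V)$ for the symmetric capacity in bits and $Z(V)=\sum_y\sqrt{V(y|0)V(y|1)}$ for the Bhattacharyya parameter. Enlarging the output of a channel cannot decrease $I$ or increase $Z$. One level of polarization produces the channels $V^-$ and $V^+$. With $I=I(V)$ and $Z=Z(V)$, it is known that \cite{Arikan,Arikan2,MHU}
\begin{gather}
I(V^-)+I(V^+)=2I,\qquad Z(V^+)=Z^2,\label{eq:basic1}\\
Z\sqrt{2-Z^2}\le Z(V^-)\le 2Z,\label{eq:basic2}\\
1-Z\le I\le 1-Z^2.\label{eq:basic3}
\end{gather}
Let $V_t$ be the random channel obtained from $V_0=V$ by applying $t$ independent, uniformly chosen transforms from $\{-,+\}$. Ar{\i}kan and Telatar \cite{AT} proved that
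\begin{equation}\label{eq:AT}
\lim_{t\to\infty}\Pr\bigl(Z(V_t)\le 2^{-2^{\beta t}}\bigr)=I(V),\qquad 0<\beta<1/2.
\end{equation}
Statements of this kind are often made for symmetric channels. They hold for every B-DMC, since adding a uniform bit to the input and revealing it to the receiver symmetrizes the channel without changing $I$ or $Z$ of any bit-channel.

We call $\mu>2$ \emph{admissible} if for every $\eta\in(0,1/2)$ there is a constant $C$ such that
\begin{equation}\label{eq:adm}
\Pr\bigl(\eta\le Z(V_t)\le1-\eta\bigr)\le C\,2^{-t/\mu}
\end{equation}
for all B-DMCs $V$ and all $t\ge0$. The \emph{single-user scaling exponent} $\mu^*$ is the infimum of the admissible values. Mondelli, Hassani and Urbanke \cite[Sec.~III]{MHU} showed that there are absolute constants $a,c>0$ and $\rho>1/4.714$ with $\E[(Z(V_t)(1-Z(V_t)))^a]\le c\,2^{-\rho t}$. By Markov's inequality, $\mu^*<4.714$. The improved estimate $4.63$ is given in \cite{WLVG}. Our results are stated in terms of $\mu^*$ and do not depend on its value.

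\subsection{Multiple access channel and decoding orders}

Let $W$ be a discrete memoryless MAC with $m\ge2$ binary inputs. Let $X[1],\dots,X[m]$ be independent uniform inputs and let $Y$ be the output. For $S\subseteq[m]$, write $X[S]=(X[j])_{j\in S}$ and $Q(S)=\sum_{j\in S}Q_j$. The uniform rate region consists of the nonnegative vectors $\bQ$ with $Q(S)\le I(X[S];Y,X[S^c])$ for all $S$. Its dominant face $\cD(W)$ is the part on which equality holds for $S=[m]$. Passing to complements, $\bQ\in\cD(W)$ if and only if
\begin{equation}\label{eq:face}
Q(S)\ge I(X[S];Y)\quad\text{for all }S\subseteq[m],
\end{equation}
with equality for $S=[m]$.

Let $L$ be a power of two. In the MAC polar transformation of length $L$, user $j$ holds independent uniform bits $U_1^L[j]$ and sends $U_1^L[j]G_L$, and the receiver observes $Y_1^L$. A \emph{decoding order} is a listing of all $mL$ bits in which the bits of each user appear with increasing indices. The set of these orders is denoted by $\cP_L$. A \emph{run} of an order is a maximal block of consecutive bits that belong to the same user.

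Under $\pi\in\cP_L$, the \emph{bit-channel} of $U_i[j]$ has input $U_i[j]$, and its output consists of $Y_1^L$ and all bits listed before $U_i[j]$. Let $LR_j^{(\pi)}$ be the sum of the symmetric capacities of the $L$ bit-channels of user $j$, and let $\bR^{(\pi)}=(R_1^{(\pi)},\dots,R_m^{(\pi)})$. For $p\in\{2,\infty\}$, define
\[
r_p(W,L)=\max_{\bQ\in\cD(W)}\ \min_{\pi\in\cP_L}\bigl\|\bQ-\bR^{(\pi)}\bigr\|_p .
\]
The covering radius of \cite{MELK} is $r_2$. The bounds proved there are $r_\infty\le(m-1)/L$ and $r_2\le(m-1)\sqrt m/L$.

\section{An example for $3$-user multiple access channels}
\label{sec:example}

Consider the channel $Y=X[1]\oplus X[2]\oplus X[3]$. Its dominant face is the triangle spanned by the three unit vectors. Since $G_L$ is invertible, observing $Y_1^L$ amounts to observing $U_i[1]\oplus U_i[2]\oplus U_i[3]$ for every $i$. Among the three bits with index $i$, the one decoded last sees a perfect channel and the other two see useless channels. Hence the points $\bR^{(\pi)}$ form a grid that divides the face into equilateral triangles of side $\sqrt2/L$. The center of such a triangle is at distance $\sqrt{2/3}/L$ from the grid, while the bound of \cite{MELK} is $2\sqrt3/L$.

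The same channel gives lower bounds for any number of users. Put
\[
c_m=\sqrt{\lfloor m^2/4\rfloor/m}\le\sqrt m/2 .
\]

\begin{lemma}\label{lem:lower}
Let $W$ be the channel $Y=X[1]\oplus\dots\oplus X[m]$. Then $r_\infty(W,L)\ge(m-1)/(mL)$. If $L\ge\lfloor m/2\rfloor$, then also $r_2(W,L)\ge c_m/L$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:face}, $\cD(W)$ is the set of nonnegative vectors with sum one. As above, $L\bR^{(\pi)}$ is an integer vector with sum $L$ for every $\pi$. Let $\mathbf 1$ be the all-ones vector and $\mathbf e_1$ the first unit vector. For an integer $1\le k\le L$, define $\bQ\in\cD(W)$ by $L\bQ=\frac km\mathbf 1+(L-k)\mathbf e_1$. Then $L(\bR^{(\pi)}-\bQ)=z-\frac km\mathbf 1$, where $z$ is an integer vector with sum $k$.

For $k=1$, some coordinate of $z$ is at least one, which gives the first bound. For $k=\lfloor m/2\rfloor$, the inequality $z_j^2\ge z_j$ gives
\[
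\bigl\|z-\tfrac km\mathbf 1\bigr\|_2^2=\|z\|_2^2-\tfrac{k^2}m\ge k-\tfrac{k^2}m=c_m^2 .
\]
This proves the second bound.
\end{IEEEproof}

In the $3$-user example, every target is an average of the vertices of one small triangle, and each coordinate varies by $1/L$ over these vertices. In the next section, we show that an average of this kind exists for every channel.

\section{The exact covering radius of the dominant face}
\label{sec:cover}

For the induction, we need a setting in which the users may hold different numbers of bits. An \emph{allocation problem} consists of a nonempty finite set $J$ of users, disjoint nonempty finite ordered sets $B_j$ for $j\in J$, a real function $g$ on the subsets of $B=\bigcup_jB_j$, and a target $q\in\mathbb R^J$. Writing $B_S=\bigcup_{j\in S}B_j$, we require the following.
\begin{itemize}
\item[(P1)] $g(\emptyset)=0$, and for $e\notin E$ the increment $g(E\cup\{e\})-g(E)$ lies in $[0,1]$ and is nondecreasing in $E$.
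\item[(P2)] $q(S)\ge g(B_S)$ for all $S\subseteq J$, with equality for $S=J$.
\end{itemize}
An order $\pi$ of the problem is a listing of $B$ that respects the order of each $B_j$. Runs are defined as before. The \emph{gain} $\gamma_j(\pi)$ is the sum, over $e\in B_j$, of the increment of $g$ when $e$ is added to the set of its predecessors in $\pi$. The gains always sum to $g(B)=q(J)$.

A random order $\Pi$ is called \emph{balanced} if, for every $j\in J$, we have $\E\gamma_j(\Pi)=q_j$ and all values of $\gamma_j(\Pi)$ lie in an interval of length one. A problem with one user has a unique order, which is balanced and has one run.

Fix a user $j$. Let $P_t$ be the set of the first $t$ elements of $B_j$, and define
\begin{equation}\label{eq:psi}
\psi(t)=\max_{S\subseteq J\setminus\{j\}}\bigl\{g(P_t\cup B_S)-q(S)\bigr\}.
\end{equation}
Given $1\le t<|B_j|$ and a maximizer $S$ in \eqref{eq:psi}, put $E=P_t\cup B_S$. We \emph{cut} the problem into two parts.
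\begin{itemize}
\item The \emph{head} has the users $S\cup\{j\}$ and the restriction of $g$ to the subsets of $E$. User $j$ holds $P_t$ and has target $\psi(t)$.
\item The \emph{tail} has the users $J\setminus S$ and the function $F\mapsto g(E\cup F)-g(E)$. User $j$ holds $B_j\setminus P_t$ and has target $q_j-\psi(t)$.
\end{itemize}
All other users keep their elements and their targets. This construction refines the recursion of \cite[Prop.~2]{WS}, which has its roots in rate-splitting \cite{GRUW}. The difference is that here no approximation is made at the cut.

\begin{lemma}\label{lem:cut}
The head and the tail are allocation problems.
\end{lemma}
\begin{IEEEproof}
Both parts inherit (P1). By the choice of $S$,
\begin{equation}\label{eq:tight}
q(S)+\psi(t)=g(E).
\end{equation}
This is the equality in (P2) for the head. Subtracting it from $q(J)=g(B)$ gives the equality for the tail.

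For $T\subseteq S$, we have $q(T)\ge g(B_T)$ by (P2) and $q(T)+\psi(t)\ge g(P_t\cup B_T)$ by \eqref{eq:psi}. These are all the inequalities for the head.

Now let $T\subseteq J\setminus(S\cup\{j\})$. Using the set $S\cup T$ in \eqref{eq:psi}, and then \eqref{eq:tight}, we get
\[
q(T)\ge g(E\cup B_T)-q(S)-\psi(t)=g(E\cup B_T)-g(E).
\]
Moreover, \eqref{eq:tight} and (P2) give
\begin{align*}
q(T)+q_j-\psi(t)&=q(S\cup T\cup\{j\})-g(E)\\
&\ge g(B_{S\cup T\cup\{j\}})-g(E).
\end{align*}
These are all the inequalities for the tail.
\end{IEEEproof}

An order $\pi'$ of the head followed by an order $\pi''$ of the tail is an order of the original problem. The gain of user $j$ in it is $\gamma_j(\pi')+\gamma_j(\pi'')$. Every other user belongs to just one part and keeps its gain from that part. Therefore only the fluctuations of user $j$ can accumulate, and the classical countermonotone coupling prevents this.

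\begin{lemma}\label{lem:glue}
Balanced random orders of the head and of the tail can be coupled so that their concatenation is balanced.
\end{lemma}
\begin{IEEEproof}
Let $\theta$ be uniform on $[0,1)$. List the possible orders of the head by increasing $\gamma_j$, and assign to them consecutive subintervals of $[0,1)$ whose lengths are their probabilities. Do the same for the tail, but by decreasing $\gamma_j$. This realizes both random orders as functions of $\theta$ without changing their distributions. Hence the concatenation has the required means, and the users other than $j$ have the required ranges.

Between any two values $\theta_1<\theta_2$, the gain of $j$ in the head increases by a number in $[0,1]$, and its gain in the tail decreases by a number in $[0,1]$. Thus any two values of its total gain differ by at most one.
\end{IEEEproof}

\begin{lemma}\label{lem:balanced}
Consider an allocation problem with $s\ge2$ users, of which $w$ hold more than one element. It has a balanced random order, every realization of which has at most $3s+2w-4$ runs.
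\end{lemma}
\begin{IEEEproof}
We use induction on $|B|$. Suppose first that $w=0$. By (P1), $g$ is a supermodular function on the set of users. The theorem of Edmonds \cite{Edmonds} and Shapley \cite{Shapley} states that, for such a function, the vectors satisfying (P2) form the convex hull of the gain vectors of the $s!$ orders. So $q$ is the mean gain of some random order. All gains lie in $[0,1]$, and there are $s\le3s-4$ runs.

Otherwise, choose $j$ with $|B_j|\ge2$. We always have $\psi(t)\ge g(P_t)$, and (P2) gives equality for $t=0$. Let $t$ be the largest integer in $\{0,\dots,|B_j|-1\}$ for which equality holds. If $t\ge1$, cut at $t$ with $S=\emptyset$. The head is then a single run, and we call the tail the \emph{remaining problem}. If $t=0$, the remaining problem is the original one. By Lemma~\ref{lem:glue}, it suffices to find a balanced random order of the remaining problem with at most $3s+2w-5$ runs.

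If $t=|B_j|-1$, the remaining problem has fewer elements, and only $w-1$ of its $s$ users hold more than one element. The induction hypothesis gives at most $3s+2w-6$ runs.

If $t<|B_j|-1$, cut the remaining problem after the first remaining element of user $j$. The quantity to be maximized for this cut is
\[
g(P_{t+1}\cup B_S)-q(S)-g(P_t).
\]
Since $\psi(t+1)>g(P_{t+1})$, the maximizer $S$ is nonempty. The head has $s'=|S|+1\ge2$ users and the tail has $s''=s+1-s'$ users. Let $w'$ and $w''$ count their users with more than one element. User $j$ has a single element in the head, so $w'+w''\le w$. Both parts have fewer than $|B|$ elements, so both have balanced random orders, which we couple by Lemma~\ref{lem:glue}. If $s''\ge2$, the number of runs is at most
\[
3(s'+s'')+2(w'+w'')-8\le3s+2w-5 .
\]
If $s''=1$, then $s'=s$ and $w'=w-1$, and the tail is a single run. The number of runs is again at most $(3s+2w-6)+1$.
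\end{IEEEproof}

We are now ready for the main theorem of this section.

\begin{theorem}\label{thm:cover}
For every $m$-user MAC $W$, every length $L$ and every $\bQ\in\cD(W)$, there is a random order $\Pi\in\cP_L$ with at most $5m-4$ runs such that $\E\bR^{(\Pi)}=\bQ$ and each $R_j^{(\Pi)}$ takes its values in an interval of length $1/L$. Among its realizations there are orders $\pi_1$ and $\pi_2$ with
\[
\bigl\|\bR^{(\pi_1)}-\bQ\bigr\|_\infty\le\frac{m-1}{mL},\qquad
\bigl\|\bR^{(\pi_2)}-\bQ\bigr\|_2\le\frac{c_m}{L}.
\]
\end{theorem}
\begin{IEEEproof}
Let $B_j$ consist of the bits of user $j$, let $g(E)=I(U_E;Y_1^L)$ for a set $E$ of bits, and let $q=L\bQ$. The bits are independent and uniform, so the increment of $g$ is $1-H(U_e\mid Y_1^L,U_E)$. This gives (P1). Since $G_L$ is invertible and the channel is memoryless, $g(B_S)=L\,I(X[S];Y)$, and (P2) follows from \eqref{eq:face}. The gains are $\gamma_j(\pi)=LR_j^{(\pi)}$. Lemma~\ref{lem:balanced} with $w\le s=m$ proves the first assertion.

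Translate $L\bR^{(\Pi)}$ by a fixed vector to obtain a random vector $x\in[0,1]^m$, and let $p=\E x$. Then $x-p=L(\bR^{(\Pi)}-\bQ)$, and $\sigma=\sum_jx_j$ is constant.

We claim that, for each $j$, the event $|x_j-p_j|>1-1/m$ has probability less than $1/m$. Replacing $x_j$ by $1-x_j$ if necessary, assume $p_j\le1/2$. The event is then $x_j>p_j+1-1/m$, which is impossible unless $p_j<1/m$. In that case, Markov's inequality bounds its probability by $p_j/(p_j+1-1/m)<1/m$. This proves the claim, and the union bound yields $\pi_1$.

Next write $\sigma=k+\theta$ with $k\in\{0,\dots,m-1\}$ and $\theta\in[0,1]$. The convex function $\|x\|_2^2$ is maximized over $\{x\in[0,1]^m:\sum_jx_j=\sigma\}$ at a vertex, and a vertex has at most one fractional coordinate. Hence $\|x\|_2^2\le k+\theta^2$. Since $\|p\|_2^2\ge\sigma^2/m$,
\[
\E\|x-p\|_2^2=\E\|x\|_2^2-\|p\|_2^2\le k+\theta^2-\frac{(k+\theta)^2}{m}.
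\]
The right side is convex in $\theta$. Its values at $\theta=0$ and $\theta=1$ are $k(m-k)/m$ and $(k+1)(m-k-1)/m$, and both are at most $c_m^2$. This yields $\pi_2$.
\end{IEEEproof}

\begin{corollary}\label{cor:exact}
With the maxima taken over all $m$-user binary-input MACs,
\[
\max_W r_\infty(W,L)=\frac{m-1}{mL},\qquad \max_W r_2(W,L)=\frac{c_m}{L}.
\]
The first equality holds for all $L$, and the second for $L\ge\lfloor m/2\rfloor$.
\end{corollary}
\begin{IEEEproof}
Combine Theorem~\ref{thm:cover} with Lemma~\ref{lem:lower}.
\end{IEEEproof}

\noindent{\bf Remark.} Only the invertibility of $G_L$ was used. Also, the proof of Lemma~\ref{lem:lower} applies to arbitrary permutations of the $mL$ bits, which are allowed in \cite{MELK2}. So the constants cannot be improved by using another common linear transformation or by dropping the monotonicity of the orders.

\section{Achieving the uniform rate region without a base code}
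\label{sec:achieve}

In this section, we apply Theorem~\ref{thm:cover} with $L$ equal to the block length $N=2^n$. We must then prove that the order itself polarizes.

We first recall the recursive structure of the transformation. At length $2N$, put
\begin{equation}\label{eq:split}
U'_i[l]=U_{2i-1}[l]\oplus U_{2i}[l],\qquad U''_i[l]=U_{2i}[l]
\end{equation}
for $i\in[N]$ and $l\in[m]$. Since $G_{2N}=G_N\otimes G$, user $l$ sends $U'[l]G_N$ on the odd channel uses and $U''[l]G_N$ on the even ones. Thus $U'$ with the odd outputs and $U''$ with the even outputs are two independent copies of the transformation of length $N$.

Fix a user $j$. For $k=(k_l)_{l\ne j}\in\{0,\dots,N\}^{m-1}$, let $W_N^{(i)}[k]$ be the channel with input $U_i[j]$ and output
\[
\bigl(Y_1^N,\ U_1^{i-1}[j],\ (U_1^{k_l}[l])_{l\ne j}\bigr).
\]
All bit-channels in one run of user $j$ have this form with the same $k$. Knowing the first $2k_l$ bits of $U[l]$ is equivalent to knowing the first $k_l$ bits of both $U'[l]$ and $U''[l]$. Therefore, as in \cite{Arikan3,MELK}, up to a relabeling of the outputs,
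\begin{equation}\label{eq:rec}
\begin{split}
W_{2N}^{(2i-1)}[2k]&=\bigl(W_N^{(i)}[k]\bigr)^-,\\
W_{2N}^{(2i)}[2k]&=\bigl(W_N^{(i)}[k]\bigr)^+ .
\end{split}
\end{equation}

The difficulty is that \eqref{eq:rec} says nothing when some $k_l$ is odd. A base code avoids this by making every $k_l$ a multiple of $N/L$. We instead treat the additional bits as a perturbation. Following the potential function method of \cite{HAU,MHU}, we measure the lack of polarization by
\[
\phi(V)=Z(V)^\alpha\sqrt{I(V)},\qquad 0<\alpha\le1/2 .
\]
A small $\alpha$ will give a small error probability, while the square root limits the effect of extra side information.

\begin{lemma}\label{lem:single}
If $\mu$ is admissible, there is a constant $C_1=C_1(\mu,\alpha)$ such that $\E\phi(V_t)\le C_12^{-t/\mu}\phi(V)$ for all B-DMCs $V$ and all $t\ge0$.
\end{lemma}
\begin{IEEEproof}
For $\eta\in(0,1/2)$, let $\cM$ be the set of channels with $\eta\le Z\le1-\eta$. We first show that $\phi$ contracts outside $\cM$. Write $I=I(V)$ and $Z=Z(V)$.

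If $Z<\eta$, then \eqref{eq:basic1}--\eqref{eq:basic3} give
\[
\phi(V^-)+\phi(V^+)\le(\sqrt2+\eta^\alpha)Z^\alpha,\quad \phi(V)\ge\sqrt{1-\eta}\,Z^\alpha .
\]
If $Z>1-\eta$, they give $I<2\eta$, $I(V^+)\le2I$ and
\[
I(V^-)\le1-Z(V^-)^2\le(1-Z^2)^2\le4I^2 .
\]
In this case,
\[
\phi(V^-)+\phi(V^+)\le(\sqrt2+\sqrt{8\eta})\sqrt I,\quad \phi(V)\ge\sqrt{1-\eta}\,\sqrt I .
\]
Since $2^{-1/2}<2^{-1/\mu}$, we can fix $\eta$ and $\lambda<2^{-1/\mu}$, depending only on $\mu$ and $\alpha$, such that
\begin{equation}\label{eq:contract}
\tfrac12\bigl(\phi(V^-)+\phi(V^+)\bigr)\le\lambda\,\phi(V)\quad\text{for }V\notin\cM .
\end{equation}

As $\phi\le1$, it follows that $\E\phi(V_{t+1})\le\lambda\E\phi(V_t)+\Pr(V_t\in\cM)$. Iterating this and using \eqref{eq:adm}, we obtain
\begin{equation}\label{eq:absolute}
\E\phi(V_t)\le\lambda^t+C\sum_{s<t}\lambda^{t-1-s}2^{-s/\mu}\le C'2^{-t/\mu},
\end{equation}
where $C'$ does not depend on $V$ or $t$.

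To gain the factor $\phi(V)$, let $\tau$ be the first time $s\ge0$ with $V_s\in\cM$. By \eqref{eq:contract} and induction, $\E[\phi(V_s)1_{\{\tau\ge s\}}]\le\lambda^s\phi(V)$. On $\cM$ we have $\phi\ge\eta$ by \eqref{eq:basic3}, so $\Pr(\tau=s)\le\lambda^s\phi(V)/\eta$. Applying \eqref{eq:absolute} to the process restarted at time $\tau$ gives
\[
\E\phi(V_t)\le\lambda^t\phi(V)+\frac{C'\phi(V)}{\eta}\sum_{s\le t}\lambda^s2^{-(t-s)/\mu}.
\]
The lemma follows because $\lambda2^{1/\mu}<1$.
\end{IEEEproof}

The next lemma bounds the perturbation. For $0\le d\le n$, let $k^{(d)}=\lfloor2^{d-n}k\rfloor$, with the floor taken in each coordinate. In particular, $k^{(n)}=k$.

\begin{lemma}\label{lem:perturb}
Let $d,K\ge0$ with $d+K\le n$, and let $M=2^{d+K}$. For $i\in[M]$, put $A_i=W_M^{(i)}[2^Kk^{(d)}]$ and $A_i'=W_M^{(i)}[k^{(d+K)}]$. Then $Z(A_i')\le Z(A_i)$, and the differences $\Delta_i=I(A'_i)-I(A_i)$ are nonnegative with average at most $m2^{-d}$.
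\end{lemma}
\begin{IEEEproof}
We have $0\le k_l^{(d+K)}-2^Kk_l^{(d)}<2^K$ for each $l\ne j$. Let $D$ denote the bits of the other users that are seen by $A_i$. Then $A_i'$ sees in addition a collection $D'$ of at most $m2^K$ bits, and neither $D$ nor $D'$ depends on $i$. This gives $Z(A_i')\le Z(A_i)$ and
\[
\Delta_i=I\bigl(U_i[j];D'\mid Y_1^M,D,U_1^{i-1}[j]\bigr)\ge0 .
\]
By the chain rule, $\sum_i\Delta_i=I(U_1^M[j];D'\mid Y_1^M,D)\le m2^K$. Dividing by $M$ completes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:column}
For $0<\rho<1/\mu^*$, there is a constant $C_2=C_2(\rho,\alpha)$ such that, for all $m$, $W$, $N$, $j$ and $k$,
\[
\frac1N\sum_{i=1}^N\phi\bigl(W_N^{(i)}[k]\bigr)\le C_2\sqrt m\,N^{-\rho}.
\]
\end{lemma}
\begin{IEEEproof}
Choose an admissible $\mu$ with $\rho<1/\mu$, and an integer $K\ge1$ with $C_12^{-K/\mu}\le2^{-K\rho}$. Let $\Phi_d$ be the average of $\phi(W_{2^d}^{(i)}[k^{(d)}])$ over $i\in[2^d]$. We have to bound $\Phi_n$.

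Let $d+K\le n$, and use the notation of Lemma~\ref{lem:perturb}. By \eqref{eq:rec}, the channels $A_i$ are obtained by $K$ levels of polarization of the channels $W_{2^d}^{(i)}[k^{(d)}]$. By Lemma~\ref{lem:single}, the average of $\phi(A_i)$ is at most $2^{-K\rho}\Phi_d$. Furthermore,
\[
\phi(A_i')\le Z(A_i)^\alpha\bigl(\sqrt{I(A_i)}+\sqrt{\Delta_i}\bigr)\le\phi(A_i)+\sqrt{\Delta_i}.
\]
Averaging and using the concavity of the square root, we get $\Phi_{d+K}\le2^{-K\rho}\Phi_d+\sqrt{m2^{-d}}$, that is,
\[
2^{\rho(d+K)}\Phi_{d+K}\le2^{\rho d}\Phi_d+\sqrt m\,2^{\rho K}2^{-(1/2-\rho)d}.
\]
Iterate this from $d=n\bmod K$, where $2^{\rho d}\Phi_d\le2^{\rho K}$. Since $\rho<1/2$, the last terms are summable, and
\[
2^{\rho n}\Phi_n\le2^{\rho K}\Bigl(1+\frac{\sqrt m}{1-2^{\rho-1/2}}\Bigr).
\]
This is the required bound.
\end{IEEEproof}

For $\pi\in\cP_N$ and $\delta>0$, let $\cG_j(\pi,\delta)$ be the set of indices $i$ for which the bit-channel of $U_i[j]$ has Bhattacharyya parameter at most $\delta$. The following is our polarization theorem.

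\begin{theorem}\label{thm:polar}
Let $\pi\in\cP_N$ have at most $\kappa$ runs, and let $j\in[m]$.
\begin{itemize}
\item[(a)] Let $\mu>\mu^*$, $\nu>0$ and $\delta=N^{-\nu}/(mN)$. There is a constant $C_3=C_3(\mu,\nu)$ such that
\[
|\cG_j(\pi,\delta)|/N\ge R_j^{(\pi)}-C_3\,\kappa\,m\,N^{-1/\mu}.
\]
\item[(b)] Let $0<\beta<1/2$ and $\delta=2^{-N^\beta}/(mN)$. There is a sequence $\epsilon_N\to0$, depending only on $W$ and $\beta$, such that
\[
|\cG_j(\pi,\delta)|/N\ge R_j^{(\pi)}-\kappa\,\epsilon_N .
\]
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Define
\[
\Lambda(k)=\frac1N\sum_{i:\ Z(W_N^{(i)}[k])>\delta}I\bigl(W_N^{(i)}[k]\bigr).
\]
Each good index contributes at most $1/N$ to $R_j^{(\pi)}$. The other indices in any one run contribute at most $\Lambda(k)$ in total, where $k$ is the vector of that run. Hence
\[
|\cG_j(\pi,\delta)|/N\ge R_j^{(\pi)}-\kappa\max_k\Lambda(k).
\]

For (a), choose $\rho\in(1/\mu,1/\mu^*)$ and then $\alpha\in(0,1/2]$ with $\alpha(\nu+1)\le\rho-1/\mu$. A channel with $Z>\delta$ satisfies $I\le\sqrt I\le\delta^{-\alpha}\phi$. Lemma~\ref{lem:column} gives
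\[
\Lambda(k)\le m^\alpha N^{\alpha(\nu+1)}C_2\sqrt m\,N^{-\rho}\le C_2\,m\,N^{-1/\mu}.
\]

For (b), fix $d$ and apply Lemma~\ref{lem:perturb} with $K=n-d$. It gives
\[
\Lambda(k)\le m2^{-d}+\frac1N\sum_{i:\ Z(A_i)>\delta}I(A_i).
\]
By \eqref{eq:rec}, the last term is an average of the quantities $\E[I(V_{n-d})1_{\{Z(V_{n-d})>\delta\}}]$, where $V$ runs over the channels $W_{2^d}^{(i)}[k^{(d)}]$. These channels belong to a finite list that depends only on $W$ and $d$. By \eqref{eq:basic1} and \eqref{eq:basic3}, each such quantity is at most
\[
I(V)-(1-\delta)\Pr\bigl(Z(V_{n-d})\le\delta\bigr).
\]
This tends to zero by \eqref{eq:AT}, applied with an exponent in $(\beta,1/2)$. Thus $\limsup_N\max_{j,k}\Lambda(k)\le m2^{-d}$ for every $d$, and we may take $\epsilon_N=\max_{j,k}\Lambda(k)$.
\end{IEEEproof}

\noindent{\bf Remark.} The threshold $\mu^*$ in (a) cannot be lowered. Let $W$ consist of $m$ parallel copies of a B-DMC $V$, so that the bit-channels of each user are those of $V$. If (a) holds for some $\mu>2$, the bit-channels outside $\cG_j$ have total capacity $O(N^{1-1/\mu})$, uniformly in $V$. Each one with $Z\le1-\eta$ has capacity at least $\eta$, so $\mu$ is admissible.

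\subsection{Encoding, decoding and finite-length performance}

User $j$ places its message on the positions $\cG_j(\pi,\delta)$, fills the other positions with frozen values known to the receiver, and multiplies by $G_N$. The receiver goes through the bits in the order $\pi$. It sets each frozen bit to its known value, and each information bit to its more likely value under the corresponding bit-channel, given the previous decisions.

The likelihoods can be computed by the $m$-user form of the two-user recursion in \cite{Arikan3,Onay}. The point of the next theorem is that the cost of this recursion does not depend on the order.

\begin{theorem}\label{thm:decoder}
For every $\pi\in\cP_N$, $N\ge2$, the joint successive cancellation decoder can be implemented with $O(m^22^mN\log N)$ arithmetic operations and $O(2^mN)$ stored numbers.
\end{theorem}
\begin{IEEEproof}
Let $y$ be the received word and let $\hat u$ denote the decisions. For an index $c\in[N]^m$, define a table $T^c$ on $v\in\{0,1\}^m$ by
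\begin{multline*}
T^c(v)=\Pr\bigl(Y_1^N=y,\ U_1^{c_l-1}[l]=\hat u_1^{c_l-1}[l]\\
\text{and }U_{c_l}[l]=v_l\text{ for all }l\in[m]\bigr),
\end{multline*}
where the probability is taken with all bits uniform. Suppose that $k_l$ bits of each user $l$ have been decided, and put $c_l=\min(k_l+1,N)$. If the next bit belongs to user $j$, its two likelihoods are, up to a common factor, sums of entries of $T^c$. Namely, we fix $v_j$, set $v_l=\hat u_N[l]$ for the users with $k_l=N$, and sum over the remaining coordinates.

Let $T'$ and $T''$ be the tables with index $\lceil c/2\rceil$ for the two half-length transformations defined by \eqref{eq:split}. They involve only the decisions $\hat u_i[l]$ with $i\le2\lceil c_l/2\rceil-2$, which are available. Since the two halves are independent,
\begin{equation}\label{eq:table}
T^c(v)=\sum_{a,b}T'(a\oplus b)\,T''(b).
\end{equation}
Here $(a_l,b_l)$ stands for the bits of user $l$ with indices $2\lceil c_l/2\rceil-1$ and $2\lceil c_l/2\rceil$. Accordingly, the sum is over all $a,b\in\{0,1\}^m$ such that $a_l=v_l$ when $c_l$ is odd, and $(a_l,b_l)=(\hat u_{c_l-1}[l],v_l)$ when $c_l$ is even. Once the coordinates $v_l$ with even $c_l$ are fixed, \eqref{eq:table} is a convolution modulo two in the other coordinates. The fast Walsh--Hadamard transform therefore gives the whole table in $O(m2^m)$ operations.

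Unfolding \eqref{eq:table} produces a binary tree of depth $n$, whose $i$-th leaf holds $2^{-m}W(y_i|\cdot)$ for a suitable numbering of the leaves. All $2^d$ nodes at depth $d$ have the index $\lceil c/2^d\rceil$. We store one table at each node and recompute it, children before parents, only when its index changes. This is correct because a table depends only on its index and on decisions that are already final.

During decoding, $\lceil c/2^d\rceil$ is nondecreasing in each coordinate and stays in $[N/2^d]^m$. It therefore takes at most $mN/2^d$ values, whatever the order $\pi$. So at most $mN$ tables are computed at each depth, and the total cost is $O(m^22^mN\log N)$.

Finally, each node stores the latest odd-indexed decision of each user, as required in \eqref{eq:table}. When the following decision of that user arrives, the node passes one bit to each child according to \eqref{eq:split}. This takes $O(mN\log N)$ operations in total. The tree has $2N-1$ nodes, which gives the memory bound.
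\end{IEEEproof}

Putting the pieces together, we obtain the coding theorem.

\begin{theorem}\label{thm:main}
Let $W$ be an $m$-user binary-input MAC and let $\bQ\in\cD(W)$. For every $N=2^n\ge2$, there is an order $\pi\in\cP_N$ with the following properties.
\begin{itemize}
\item[(a)] For all $\mu>\mu^*$ and $\nu>0$, there is a polar code of length $N$ with order $\pi$, frame error probability at most $N^{-\nu}$, and rates
\[
R_j\ge Q_j-C\,m^2N^{-1/\mu},\qquad j\in[m].
\]
The constant $C$ depends only on $\mu$ and $\nu$. In particular, one may take $\mu=4.714$.
\item[(b)] For every $0<\beta<1/2$, there is a polar code of length $N$ with order $\pi$, frame error probability at most $2^{-N^\beta}$, and rates $R_j\ge Q_j-o(1)$ as $N\to\infty$, uniformly in $\bQ$.
\end{itemize}
In both cases, each user encodes with $O(N\log N)$ operations and the receiver decodes with $O(m^22^mN\log N)$ operations.
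\end{theorem}
\begin{IEEEproof}
Let $\pi$ be the order $\pi_1$ of Theorem~\ref{thm:cover} for $L=N$. It has fewer than $5m$ runs, and $R_j^{(\pi)}\ge Q_j-1/N$. Use the information sets $\cG_j(\pi,\delta)$, with $\delta$ as in the corresponding part of Theorem~\ref{thm:polar}. That theorem gives the rates, and Theorem~\ref{thm:decoder} gives the decoding complexity.

Choose the frozen values uniformly at random. As in \cite{Arikan}, the probability that the first decoding error occurs at a given information bit is at most the Bhattacharyya parameter of its bit-channel. Hence the frame error probability is at most $mN\delta$ on average, and some fixed choice of the frozen values meets this bound.
\end{IEEEproof}

\subsection{Comparison with prior works}

We first compare the resolution on the dominant face. The proof in \cite{MELK} examines adjacent transpositions of an optimal order, and loses $1/L$ at each step along a path of users. The recursion in \cite{WS} makes an approximation at every cut and is stated without a quantitative bound. In Theorem~\ref{thm:cover}, the cuts are exact and the fluctuations do not accumulate. This improves the bounds of \cite{MELK} by the factor $m$ for $r_\infty$ and by a factor of at least $2(m-1)$ for $r_2$. By Corollary~\ref{cor:exact}, no further improvement is possible in the worst case.

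Next, we compare the block lengths. A base code of length $L$, combined with the single-user estimates, gives a gap of order $1/L+(N/L)^{-1/\mu}$. The best choice of $L$ then requires $N$ of order $\epsilon^{-(\mu+1)}$ for a gap $\epsilon$, and the decoder bound of \cite{MELK} is exponential in $1/\epsilon$. Theorem~\ref{thm:main} requires only $N=O(\epsilon^{-\mu})$. We stress that the single-user exponent was already attainable by time-sharing or rate-splitting, and that larger kernels give smaller exponents (see \cite{WLVG} and the references therein). Those methods change the encoder. The new result is that the exponent is attained when each user applies the single matrix $G_N$, and only the information sets and the decoding order depend on the target.

Finally, we compare the decoders. It is shown in \cite{Ren} that their decoder needs time of order $N^2$ for certain alternating orders, and that the usual reduction to linear memory does not always apply. That decoder travels between the positions of different users in one computation tree. The tables in Theorem~\ref{thm:decoder} track the positions of all users at once, so these limitations are not inherent in successive cancellation. When $L$ is fixed and $N$ grows, the decoder of \cite{MELK} has a better dependence on $m$ than ours. In that regime, Theorem~\ref{thm:decoder} can be applied to each of the $N/L$ copies of the base code, which replaces the term $2^{mL}$ in their bound by $m2^m\log L$.

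\section{Discussions and conclusion}
\label{sec:conclusion}

We showed that every point of the dominant face is the mean of a random decoding order that has $O(m)$ runs and in which each rate fluctuates by at most $1/L$. This gave the exact worst-case covering radius. We also showed that orders with few runs polarize with the single-user scaling exponent, and that all orders can be decoded in time $O(N\log N)$ for fixed $m$. Consequently, the whole uniform rate region is achieved with the plain polar encoder and without a base code.

Two questions are not addressed here. The bound in Theorem~\ref{thm:polar} grows linearly with the number of runs, so it does not decide whether \emph{every} order in $\cP_N$ polarizes as $N$ grows. Also, our orders and information sets are specified through exact mutual informations and Bhattacharyya parameters, and we have not analyzed the complexity of approximating these quantities during code construction.

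\end{document}
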